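\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}

\title{Necessary and sufficient conditions for asymptotic normality\\
of functions of marginal quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_n$ be the average of a function $\phi$ over the vectors of marginal order
statistics of a multivariate sample. The representation
\[
\sqrt n\,T_n=\frac1{\sqrt n}\sum_{\ell=1}^n H(U_\ell)+o_P(1),
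\]
with i.i.d.\ summands, is proved under a first-order condition which requires no
derivatives, densities or moments. The central limit theorem then holds exactly when
$H$ has finite variance. This contains the central limit theorem of Babu, Bai, Choi
and Mangalam. For supermodular $\phi$ and a nondegenerate copula, the condition is
also shown to be necessary for asymptotic normality, whatever the marginals. For
independent coordinates, a square-summable version of it characterizes the
representation with arbitrary centering constants. For the cost $|x-y|^p$, $p>1$, the
optimal tail assumption for centering at the population value is
$\int_0^\infty P(|X|^p>x)^{1/2}\dd x<\infty$; moments of order $2p$ are not enough.

\medskip\noindent
\emph{Keywords:} central limit theorem; copula; lost association; quantiles;
rearrangement inequality; supermodular function; Wasserstein distance
\end{abstract}

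\section{Introduction}\label{sec1}

Let $(X_\ell^{(1)},\dots,X_\ell^{(d)})$, $\ell\ge1$, be i.i.d.\ random vectors, where
$d\ge2$. Their marginal distribution functions $F_1,\dots,F_d$ are arbitrary. Sort each
coordinate of the first $n$ vectors separately, and call the sorted values
$X_{n:1}^{(j)}\le\dots\le X_{n:n}^{(j)}$. Given a Borel function $\phi:\R^d\to\R$, we
ask when
\begin{equation}\label{Tn}
T_n=\frac1n\sum_{i=1}^n\phi\bigl(X_{n:i}^{(1)},\dots,X_{n:i}^{(d)}\bigr)
\end{equation}
is asymptotically normal.

Babu, Bai, Choi and Mangalam \cite{BBCM} came to \eqref{Tn} from regression with lost
association, where $\phi(x,y)=xy$. They proved a Bahadur-type representation and a
central limit theorem under weighted integrability conditions on first and second
derivatives. For $\phi(x,y)=-|x-y|^p$, the statistic is, up to sign, an empirical
transport cost, and this case has a large literature, surveyed in \cite{survey}. For
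independent samples, del Barrio, Gordaliza and Loubes \cite{dBGL} obtained a normal
limit, centered at the expectation, under moments of order $2p$ and continuity of the
quantile functions. Centering at the population value has been justified under further
assumptions on the densities \cite{dBGL,RdBL} or under Donsker conditions \cite{HKMS}.
The root-$n$ rate is known under moments of order greater than $2p$ \cite{SH}. Paired
samples and convex costs are treated by Berthet, Fort and Klein \cite{BFK} and by
Berthet and Fort \cite{BF}, for smooth marginals with regular tails. These are all
sufficient conditions. An exact criterion is available for $p=1$ and equal laws
\cite{dBGM}, but we know of none for \eqref{Tn} in general, or even for $xy$. We give
one for every supermodular $\phi$, with no assumption of smoothness or integrability.

Some notation is needed. After enlarging the probability space, we may write
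$X_\ell^{(j)}=F_j^{-1}(U_\ell^{(j)})$, where the vectors $U_\ell$ are i.i.d.\ copies of
a vector $U$ with uniform marginals \cite{Ru}. The law of $U$ is called the copula. If
the coordinates of the data are independent, we take those of $U$ independent. Let
$\one=(1,\dots,1)$, let $e_j$ be the $j$th unit vector, and put
\[
\psi(u)=\phi\bigl(F_1^{-1}(u_1),\dots,F_d^{-1}(u_d)\bigr),\qquad
\gamma(t)=\psi(t\one),\qquad \bar\gamma=\int_0^1\gamma(t)\dd t,
\]
the last when it exists. For Borel functions $h_1,\dots,h_d:(0,1)\to\R$ with
$\sum_jh_j=\gamma$, define
\[
H(u)=\sum_{j=1}^dh_j(u_j),\qquad r=\psi-H,\qquad
\omega(x,y)=\sup\{|r(u)|:u\in[x,y]^d\}.
\]
If $\psi$ is smooth, the natural choice is $h_j'(t)=\partial_j\psi(t\one)$. We also
write $\omega(I)$ when $I=[x,y]$. Let $s(t)=\sqrt{t(1-t)}$ and, for $0<\delta<1/4$,
\[
I_\delta(t)=[t-\delta s(t),\,t+\delta s(t)],\qquad
\omega_\delta(t)=\begin{cases}\omega(I_\delta(t)),&4\delta^2\le t\le1-4\delta^2,\\
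0,&\text{otherwise.}\end{cases}
\]
In the first case $\delta s(t)\le\frac12\min(t,1-t)$. The sets $\{\omega_\delta>c\}$
are projections of Borel sets, so $\omega_\delta$ is Lebesgue measurable. Finally, let
$D_k=(2^{-k-1},2^{-k}]$ and $D_{-k}=1-D_k$ for $k\ge1$, and set
\[
\tau_k(\delta)=\frac1\delta\int_{D_k}\omega_\delta(t)\dd t,\qquad k\ne0.
\]

The following conditions appear in the results.
\begin{enumerate}
\item[(D1)] For every $m>1$, $\ \omega(t,mt)+\omega(1-mt,1-t)=o(t^{-1/2})$ as
$t\downarrow0$.
\item[(D2)] $\sum_k\tau_k(\delta)=\delta^{-1}\int_0^1\omega_\delta(t)\dd t=o(1)$ as
$\delta\downarrow0$.
\item[(D3)] $\sum_k\tau_k(\delta)^2=o(1)$ as $\delta\downarrow0$.
\end{enumerate}
Conditions (D1$'$) and (D2$'$) are (D1) and (D2) with $O$ in place of $o$. Note that
(D2) implies (D3).

\begin{theorem}\label{th1}
If \textup{(D1)} and \textup{(D2)} hold, then, for any copula,
\begin{equation}\label{Rn}
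R_n:=\sqrt n\,T_n-\frac1{\sqrt n}\sum_{\ell=1}^nH(U_\ell)=o_P(1).
\end{equation}
Consequently, for a constant $a$, the sequence $\sqrt n(T_n-a)$ converges in
distribution if and only if
\begin{equation}\label{var}
EH(U)^2<\infty\quad\text{and}\quad a=EH(U).
\end{equation}
The limit is then $N(0,\sigma^2)$ with $\sigma^2=\Var H(U)$. Under \textup{(D1$'$)}
and \textup{(D2$'$)}, $R_n=O_P(1)$.
\end{theorem}

If the $h_j$ are integrable, then $EH(U)=\bar\gamma$. For independent coordinates,
their integrability follows from \eqref{var}.

Two definitions are required for the converse. The function $\psi$ is
\emph{supermodular} if $\psi(u\vee v)+\psi(u\wedge v)\ge\psi(u)+\psi(v)$ for all $u,v$.
This is so whenever $\phi$ is supermodular, for example if $\phi(x,y)=xy$ or
$\phi(x,y)=-c(x-y)$ with $c$ convex. Every supermodular $\psi$ has \emph{potentials},
that is, functions $h_j$ as above with $\psi\le H$ everywhere (Lemma \ref{lempot}). Put
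\[
\Delta(u,v)=\psi(v)+(d-1)\psi(u)-\sum_{j=1}^d\psi\bigl(u+(v_j-u_j)e_j\bigr),
\qquad \Delta(x,y)=\Delta(x\one,y\one).
\]
For any choice of potentials we shall see that
\begin{equation}\label{comp}
\omega(x,y)\le\Delta(x,y)\le d\,\omega(x,y),\qquad x\le y.
\end{equation}
Thus (D1)--(D3) can be checked directly from $\psi$, with $\Delta$ in place of
$\omega$.

The copula is \emph{nondegenerate} if it satisfies the next two conditions.
\begin{enumerate}
\item[(N1)] For each $t\in(0,1)$, the covariance matrix $\Sigma(t)$ of the indicators
$\ind\{U^{(j)}\le t\}$, $1\le j\le d$, is nonsingular.
\item[(N2)] For each $j$ and each $m>1$,
$\ \liminf_{t\downarrow0}t^{-1}P(U^{(j)}\le t,\ \min_{k\ne j}U^{(k)}>mt)>0$, and the
same is true of $\one-U$.
\end{enumerate}
These hold if the copula has a positive density and each pair of coordinates is
asymptotically independent in both tails. In particular, they hold for independent
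coordinates and for all nonsingular Gaussian copulas.

\begin{theorem}\label{th2}
Let $\psi$ be supermodular, with potentials $h_1,\dots,h_d$. Let the copula be
nondegenerate and let $a\in\R$.
\begin{enumerate}
\item[\textup{(a)}] $\sqrt n(T_n-a)$ converges in distribution to $N(0,\sigma^2)$ for
some $\sigma^2\ge0$ if and only if \textup{(D1)}, \textup{(D2)} and \eqref{var} hold.
\item[\textup{(b)}] $\sqrt n(T_n-a)$ is tight if and only if \textup{(D1$'$)},
\textup{(D2$'$)} and \eqref{var} hold.
\end{enumerate}
\end{theorem}

When the centering may vary with $n$, the sum in (D2) gives way to a sum of squares.

\begin{theorem}\label{th3}
Let the coordinates be independent.
\begin{enumerate}
\item[\textup{(a)}] If \textup{(D1)} and \textup{(D3)} hold, then $R_n-b_n=o_P(1)$ for
some constants $b_n$.
\item[\textup{(b)}] Let $\psi$ be supermodular, with potentials $h_1,\dots,h_d$. If
there are Borel functions $g_j$ and constants $b_n$ such that
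\begin{equation}\label{lin}
\sqrt n\,T_n-\frac1{\sqrt n}\sum_{\ell=1}^n\sum_{j=1}^dg_j\bigl(U_\ell^{(j)}\bigr)
-b_n=o_P(1),
\end{equation}
then \textup{(D1)} and \textup{(D3)} hold.
\end{enumerate}
\end{theorem}

For transport costs these theorems identify the optimal assumption on the size of the
tails.

\begin{corollary}\label{cor}
Let $d=2$, $p>1$ and $\phi(x,y)=-|x-y|^p$.
\begin{enumerate}
\item[\textup{(a)}] Suppose that $F_1^{-1}$ and $F_2^{-1}$ have no common discontinuity
and that
\begin{equation}\label{L21}
\int_0^\infty P(|\xi|^p>x)^{1/2}\dd x<\infty
\end{equation}
for $\xi=X_1^{(1)}$ and $\xi=X_1^{(2)}$. Then, for any copula, \eqref{Rn} holds and
$\sqrt n(T_n-\bar\gamma)$ converges in distribution to $N(0,\sigma^2)$.
\item[\textup{(b)}] Let $\xi\ge0$ be any random variable violating \eqref{L21}. There
is a variable $X$, with a smooth positive density on a half-line and with $|X|$
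stochastically at most $\xi+1$, having the following property. If the marginals are the
laws of $X$ and $X+1$ and the copula is nondegenerate, then $\sqrt n(T_n-a)$ is not
tight for any $a$.
\end{enumerate}
\end{corollary}

Condition \eqref{L21} appears in \cite{BFK} as a consequence of the hypotheses made
there, and is described as almost minimal. The corollary removes the regularity
hypotheses on the marginals and shows that \eqref{L21} is minimal.

\begin{remark}
Theorem \ref{th1} contains the central limit theorem of \cite{BBCM} (their Theorem
1.2); see item (1) of Section \ref{sec5}. Their summands $Z_{n,\ell}$ depend on $n$
and, as printed, are Riemann sums for $EH(U)-H(U_\ell)$, so their sign should be
reversed. The proof of \eqref{Rn} uses only that each coordinate forms an i.i.d.\
sequence.
\end{remark}

\begin{remark}
For supermodular $\psi$, independence is the least favorable case. If Theorem
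\ref{th2}(a) gives a normal limit for independent coordinates, then every $h_j$ is
square integrable, and Theorem \ref{th1} gives a normal limit for every copula.
\end{remark}

\begin{remark}
Neither supermodularity nor nondegeneracy can simply be dropped from Theorem \ref{th2}
(Example \ref{ex2}), and we do not have an exact criterion without them. Theorem
\ref{th3} characterizes linear representations, and does not describe all limit laws
under arbitrary centering.
\end{remark}

\begin{remark}
Linearizing a transport cost by subtracting potentials follows del Barrio and Loubes
\cite{dBL}. Intervals of width $\delta s(t)$ are familiar from the moduli of smoothness
of Ditzian and Totik \cite{DT}. We also use Lorentz's rearrangement inequality
\cite{Lo} and the greedy construction for submodular functions (see \cite{Bach}).
\end{remark}

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} prove the three theorems in turn.
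Section \ref{sec5} contains examples and counterexamples, including the proof of
Corollary \ref{cor}. Throughout, $c$ and $C$ are positive constants which may change
from line to line.

\section{Proof of Theorem \ref{th1}}\label{sec2}

Let $Q_n(t)$ be the vector with coordinates $Q_n^{(j)}(t)=U^{(j)}_{n:\lceil nt\rceil}$.
Sorting does not change $\sum_\ell h_j(U_\ell^{(j)})$. Hence we have the exact identity
\[
R_n=\sqrt n\int_0^1r(Q_n(t))\dd t .
\]
Typically $Q_n(t)$ lies in $I_\delta(t)^d$ with $\delta$ of order $n^{-1/2}$. Larger
deviations are controlled by applying the same hypothesis with a larger $\delta$. We
begin with standard facts on uniform order statistics (see \cite{SW}).

\begin{lemma}\label{lemos}
For each $j$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] $E|Q_n^{(j)}(t)-t|^4\le Cs(t)^4/n^2$ for $1/n\le t\le1-1/n$.
\item[\textup{(ii)}] For $\eta>0$, the probability that
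$|Q_n^{(j)}(t)-t|\le\eta s(t)^2$ for all $t\in[M/n,1-M/n]$ tends to $1$ as $n\to\infty$
and then $M\to\infty$.
\item[\textup{(iii)}] For fixed $i$, the sequences $\log(nU_{n:i}^{(j)})$ and
$\log(n(1-U_{n:n+1-i}^{(j)}))$ are tight.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $U^{(j)}_{n:i}$ has a beta law with mean $\mu=i/(n+1)$, variance
$s(\mu)^2/(n+2)$ and uniformly bounded kurtosis. Also $|\mu-t|\le1/n$ when
$i=\lceil nt\rceil$. This gives (i). The order statistics have the joint law of
$S_i/S_{n+1}$, where the $S_i$ are partial sums of standard exponential variables.
Parts (ii) and (iii) follow from $S_i/i\to1$ a.s.\ and the symmetry $t\mapsto1-t$.
\end{proof}

Fix $\eta\in(0,1/4)$. Let $f_n(t)=r(Q_n(t))$ if $4/n\le t\le1-4/n$ and
$\max_j|Q_n^{(j)}(t)-t|\le\eta s(t)^2$, and let $f_n(t)=0$ otherwise. Put
\[
z_{n,k}=\sqrt n\int_{D_k}\bigl(Ef_n(t)^2\bigr)^{1/2}\dd t .
\]

\begin{lemma}\label{lemtr}
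\textup{(i)} Under \textup{(D1)}, $R_n-\sqrt n\int_0^1f_n=o_P(1)$. Under
\textup{(D1$'$)}, this difference is $O_P(1)$.

\textup{(ii)} Let $q\in\{1,2\}$. If $\sum_k\tau_k(\delta)^q$ is $o(1)$, respectively
$O(1)$, as $\delta\downarrow0$, and $\eta$ is small enough, then $\sum_kz_{n,k}^q$ is
$o(1)$, respectively $O(1)$, as $n\to\infty$.
\end{lemma}

\begin{proof}
(i) Let $M\ge4$ be an integer. If the event of Lemma \ref{lemos}(ii) occurs for all
$j$, then the difference is bounded in absolute value by $n^{-1/2}\sum|r(Q_n(i/n))|$,
summed over $i\le M$ and $i>n-M$. For fixed $i$ and large $K$, Lemma \ref{lemos}(iii)
shows that $|r(Q_n(i/n))|\le\omega(1/(Kn),K/n)$ with probability close to $1$. This
bound is $o(\sqrt n)$ under (D1) and $O(\sqrt n)$ under (D1$'$). The largest indices
are treated in the same way. Now let $M\to\infty$.

(ii) Let $n\ge\eta^{-2}$ and $\delta_\nu=2^\nu/\sqrt n$. Let $\nu(t)$ be the least
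integer $\nu\ge0$ with $\max_j|Q_n^{(j)}(t)-t|\le\delta_\nu s(t)$. By Lemma
\ref{lemos}(i), $P(\nu(t)=\nu)\le C16^{-\nu}$ for $4/n\le t\le1-4/n$.

Suppose that $f_n(t)\ne0$ and $\nu(t)=\nu$. If $\nu\ge1$, then
$\delta_\nu<2\eta s(t)$, so $\delta_\nu\le\eta$ and $4\delta_\nu^2\le\min(t,1-t)$. The
last two inequalities also hold if $\nu=0$. Therefore
$|f_n(t)|\le\omega_{\delta_\nu}(t)$. It follows that
\[
\bigl(Ef_n(t)^2\bigr)^{1/2}\le C\sum_{\nu:\,\delta_\nu\le\eta}4^{-\nu}
\omega_{\delta_\nu}(t),\qquad
z_{n,k}\le C\sum_{\nu:\,\delta_\nu\le\eta}2^{-\nu}\tau_k(\delta_\nu).
\]
Choose $\eta$ so that $\sum_k\tau_k(\delta)^q$ is bounded on $(0,\eta]$. Minkowski's
inequality in $\ell^q$ and dominated convergence in $\nu$ give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $E|\sqrt n\int_0^1f_n|\le\sum_kz_{n,k}$, both assertions about $R_n$ follow from
Lemma \ref{lemtr} with $q=1$. The rest is the classical central limit theorem and its
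converse: for i.i.d.\ $\xi_\ell$, tightness of $n^{-1/2}\sum_{\ell\le n}(\xi_\ell-a)$
implies $E\xi_1^2<\infty$ and $E\xi_1=a$ (see \cite{LT}, Section 10.1).
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec3}

The difficulty is that a linear term of infinite variance might cancel against the
remainder. We avoid this by splitting a sample of size $dn$ into $d$ groups. In the
difference between the pooled statistic and the average of the $d$ group statistics,
all linear terms vanish. This difference is nonnegative, so a centered normal limit
forces it to be negligible. On the other hand, it is bounded below in terms of
$\Delta$. The function $\psi$ is supermodular throughout this section.

For vectors $u^1,\dots,u^N\in(0,1)^d$, let $w^1\le\dots\le w^N$ be obtained by sorting
each coordinate, and put $G(u^1,\dots,u^N)=\sum_l\psi(w^l)-\sum_l\psi(u^l)$. The first
assertion below is Lorentz's inequality \cite{Lo}.

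\begin{lemma}\label{lemsort}
We always have $G\ge0$. If $N=d$, $x<y$, and for each $l$ we have $u^l_l\ge y$ and
$u^l_j\le x$ for $j\ne l$, then $G\ge\Delta(x,y)$. In particular, $\Delta(u,v)\ge0$ if
$u\le v$, and $\Delta(u,v)\ge\Delta(x,y)$ if $u\le x\one$ and $v\ge y\one$.
\end{lemma}

\begin{proof}
Replacing two vectors by their minimum and maximum does not decrease the sum of the
values of $\psi$. A fixed sequence of such steps (bubble sort) sorts all coordinates at
once. Hence $G\ge0$.

For the second assertion, sort the triple $(u^l,x\one,y\one)$ to get
\[
\psi(u^l)+\gamma(x)+\gamma(y)\le\psi(u^l\wedge x\one)
+\psi\bigl(x\one+(y-x)e_l\bigr)+\psi(u^l\vee y\one).
\]
The vectors $u^l\wedge x\one$ sort to $w^1,\dots,w^{d-1},x\one$, and the vectors
$u^l\vee y\one$ sort to $y\one,\dots,y\one,w^d$. Summing over $l$ and using the first
assertion, we obtain
\[
\sum_l\psi(u^l)+d\gamma(x)+d\gamma(y)\le\sum_l\psi(w^l)+\gamma(x)+(d-1)\gamma(y)
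+\sum_l\psi\bigl(x\one+(y-x)e_l\bigr).
\]
This is $G\ge\Delta(x,y)$. For the last assertion, take $u^l=u+(v_l-u_l)e_l$, for which
$G=\Delta(u,v)$.
\end{proof}

\begin{lemma}\label{lempot}
Potentials exist, and any potentials satisfy \eqref{comp}.
\end{lemma}

\begin{proof}
Let $S=\{t_0<\dots<t_N\}\subset(0,1)$ contain $1/2$. Set $h_j(1/2)=\gamma(1/2)/d$.
Define $h_j(t_l)-h_j(t_{l-1})$ as the increment of $\psi$ when coordinate $j$ rises
from $t_{l-1}$ to $t_l$, with the earlier coordinates at $t_l$ and the later ones at
$t_{l-1}$. Then $\sum_jh_j=\gamma$ on $S$. Given $u\in S^d$, pass from
$u\wedge t_{l-1}\one$ to $u\wedge t_l\one$ by raising the coordinates in increasing
order of $j$. By supermodularity, each step increases $\psi$ by at most the
corresponding increment of $h_j$. Summing gives $\psi(u)\le H(u)$.

This inequality, at the point with $j$th coordinate $t$ and all others $1/2$, bounds
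$h_j(t)$ from below independently of $S$. The identity $\sum_jh_j=\gamma$ then bounds
it from above. Tychonoff's theorem now yields functions on $(0,1)$ with
$\sum_jh_j=\gamma$ and $\psi\le H$. For $x\le t\le t'$,
\[
h_j(t')-h_j(t)\ge\psi\bigl(t\one+(t'-t)e_j\bigr)-\gamma(t)
\ge\psi\bigl(x\one+(t'-x)e_j\bigr)-\psi\bigl(x\one+(t-x)e_j\bigr).
\]
Thus, on each interval $[x,1)$, $h_j$ differs from a Borel function by a monotone one,
and so it is Borel.

To prove \eqref{comp}, let $\rho=H-\psi$. It is nonnegative and submodular, so
$\rho(u\vee v)$ and $\rho(u\wedge v)$ are each at most $\rho(u)+\rho(v)$. Adding an
additive function to $\psi$ does not change $\Delta$, and $\rho$ vanishes on the
diagonal. Hence $\Delta(x,y)=\sum_j\rho(v^j)$, where $v^j=x\one+(y-x)e_j$. This gives
the upper bound on $\Delta$. Every $u\in[x,y]^d$ equals
$\bigvee_j(v^j\wedge u_j\one)$, so $\rho(u)\le\sum_j\rho(v^j)$. This gives the lower
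bound.
\end{proof}

\begin{lemma}\label{lempat}
Let the copula be nondegenerate, and fix $j$.
\begin{enumerate}
\item[\textup{(i)}] For each $m>1$ there is $c>0$ such that, for all small $t$ and
$n=\lfloor1/t\rfloor$,
\[
P\bigl(U_{n:1}^{(j)}>mt,\ U_{n:1}^{(k)}\le t\text{ for all }k\ne j\bigr)\ge c.
\]
\item[\textup{(ii)}] There are $M>8$ and $c>0$ such that, whenever
$M\delta^2\le t\le1/2$, $n=\lfloor\delta^{-2}\rfloor$ and $[x,y]=I_\delta(t)$,
\[
P\bigl(Q_n^{(j)}(t)>y,\ Q_n^{(k)}(t)\le x\text{ for all }k\ne j\bigr)\ge c.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sets $B_k=\{u:u_k\le t,\ \min_{l\ne k}u_l>mt\}$ are disjoint. By (N2), each has
probability at least $ct$. It suffices that one observation falls in each $B_k$,
$k\ne j$, and that all the others fall in $(mt,1)^d$. This has probability at least
$n(n-1)\cdots(n-d+2)(ct)^{d-1}(1-dmt)^n$, which is bounded away from zero.

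(ii) For $\lambda\in\R^d$ and small $t$, the sets $B_k$ give
$\lambda^\top\Sigma(t)\lambda\ge(ct-dt^2)|\lambda|^2$. Since $\Sigma$ is continuous,
(N1) now shows that the eigenvalues of $\Sigma(t)/s(t)^2$ are bounded away from zero on
$(0,1/2]$. They are also at most $d$.

If (ii) is false, there are sequences of $\delta$ and $t\le1/2$ with
$t/\delta^2\to\infty$ along which the probability tends to zero. We may assume that
$\Sigma(t)/s(t)^2$ converges to a nonsingular matrix $\Sigma_0$. Let $N_j$ count the
observations with $j$th coordinate at most $y$. For $k\ne j$, let $N_k$ count those
with $k$th coordinate at most $x$. We have $y-x=o(s(t)^2)$ and $ns(t)^2\to\infty$. By
the Lindeberg theorem, the vector $(N_k-EN_k)_{k\le d}/(\sqrt n\,s(t))$ therefore
converges in law to $Z\sim N(0,\Sigma_0)$. The event in (ii) is
$\{N_j<\lceil nt\rceil\le N_k\text{ for }k\ne j\}$. Since $\delta\sqrt n\to1$, its
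probability tends to $P(Z_j<-1,\ Z_k>1\text{ for }k\ne j)>0$, a contradiction.
\end{proof}

We shall also use the following elementary bound. If $w\ge0$ is integrable with respect
to a measure $\mu$ and $P(E_t)\ge c$ for all $t$, then
\begin{equation}\label{first}
P\Bigl(\int w(t)\ind_{E_t}\dd\mu(t)\ge\frac c2\int w\dd\mu\Bigr)\ge\frac c2 .
\end{equation}
Indeed, the random integral is at most $\int w\dd\mu$ and has mean at least
$c\int w\dd\mu$.

\begin{proof}[Proof of Theorem \ref{th2}]
Sufficiency is contained in Theorem \ref{th1}. For necessity, put
$Y_n=\sqrt n(T_n-a)$. Divide the first $dn$ observations into $d$ groups of size $n$,
and let $Y_n^{[l]}$ and $Q_n^{[l]}$ refer to group $l$. The pooled sample can be sorted
in two stages: first sort the $d$ vectors $Q_n^{[1]}(i/n),\dots,Q_n^{[d]}(i/n)$ for
each $i$, and then sort all $dn$ vectors. By Lemma \ref{lemsort},
\begin{equation}\label{pool}
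\Lambda_n:=Y_{dn}-\frac1{\sqrt d}\sum_{l=1}^dY_n^{[l]}
\ge\sqrt{\frac nd}\int_0^1G\bigl(Q_n^{[1]}(t),\dots,Q_n^{[d]}(t)\bigr)\dd t\ge0 .
\end{equation}
If $Y_n$ is tight, so is $\Lambda_n$. If $Y_n$ has a centered normal limit, then
$Y_{dn}$ and $d^{-1/2}\sum_lY_n^{[l]}$ have the same limit law. The difference of their
arctangents is then nonnegative with mean tending to zero. By tightness,
$\Lambda_n=o_P(1)$. We continue with case (a). Case (b) is identical, with $O$ in place
of $o$.

Take $n=\lfloor1/t\rfloor$ and apply Lemma \ref{lempat}(i) to group $l$ with $j=l$. The
groups are independent. By Lemma \ref{lemsort} and \eqref{pool},
$\Lambda_n\ge(dn)^{-1/2}\Delta(t,mt)$ with probability bounded away from zero. Hence
$\omega(t,mt)\le\Delta(t,mt)=o(t^{-1/2})$.

Next take $n=\lfloor\delta^{-2}\rfloor$. Let $E_t$ be the event that, for every $l$,
group $l$ satisfies the inequalities of Lemma \ref{lempat}(ii) with $j=l$. Then
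$P(E_t)\ge c$ for $M\delta^2\le t\le1/2$, and
\[
\Lambda_n\ge\sqrt{\frac nd}\int_{M\delta^2}^{1/2}\omega_\delta(t)\ind_{E_t}\dd t .
\]
The function $\omega_\delta$ is bounded, by \eqref{comp}. So \eqref{first} gives
$\int_{M\delta^2}^{1/2}\omega_\delta=o(\delta)$. Moreover, for any fixed $M$, the tail
estimate just proved gives
\begin{equation}\label{edge}
\int_0^{M\delta^2}\omega_\delta(t)\dd t\le M\delta^2\,\omega(2\delta^2,2M\delta^2)
=o(\delta).
\end{equation}

Replacing $\psi(u)$ by $\psi(\one-u)$ and $U$ by $\one-U$ preserves $T_n$,
supermodularity and nondegeneracy, and it reflects $\omega$. The same estimates
therefore hold on $[1/2,1)$. This proves (D1) and (D2). By Theorem \ref{th1},
$n^{-1/2}\sum_\ell(H(U_\ell)-a)=Y_n-R_n$ is tight, and \eqref{var} follows.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec4}

Squares arise because different blocks $D_k$ contribute almost independently to $R_n$.
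For part (a) we use the maximal correlation of two random elements, which is the
supremum of the correlations between square integrable functions of them. Two known
facts are needed.
\begin{itemize}
\item For uniform order statistics with $i\le i'$, the maximal correlation of $U_{n:i}$
and $U_{n:i'}$ is $\{i(n+1-i')/(i'(n+1-i))\}^{1/2}$ (see \cite{PX}, and \cite{SM} for
the original inequality).
\item If the pairs $(\xi_j,\xi_j')$, $1\le j\le d$, are independent, then the maximal
correlation of $(\xi_j)_j$ and $(\xi_j')_j$ is the largest of those of the individual
pairs \cite{Wi}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th3}(a)]
For $t\in D_k\cap[4/n,1-4/n]$ and $i=\lceil nt\rceil$, the ratio $i/(n+1-i)$ is within
a constant factor of $2^{-k}$. Hence, for $t\in D_k$ and $t'\in D_{k'}$ in this range,
the maximal correlation of $Q_n(t)$ and $Q_n(t')$ is at most $C2^{-|k-k'|/2}$. Since
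$f_n(t)$ is a function of $Q_n(t)$,
\[
\Var\Bigl(\sqrt n\int_0^1f_n\Bigr)\le C\sum_{k,k'}2^{-|k-k'|/2}z_{n,k}z_{n,k'}
\le C\sum_kz_{n,k}^2 .
\]
Apply Lemma \ref{lemtr} with $q=2$, and take $b_n=\sqrt n\int_0^1Ef_n$.
\end{proof}

For part (b), pooling no longer eliminates the centering constants. We compare two
coupled samples instead.

\begin{proof}[Proof of Theorem \ref{th3}(b)]
By the reflection used in Section \ref{sec3}, it is enough to treat $(0,1/2]$. Let
$\tilde\psi(u)=\psi(u)-\sum_jg_j(u_j)$. This function has the same $\Delta$ as $\psi$.
The left side of \eqref{lin} equals $n^{-1/2}\sum_i\tilde\psi(Q_n(i/n))-b_n$.

\emph{The coupling.} Take finitely many disjoint intervals $J\subset(0,1)$. In each,
choose two disjoint subintervals $J^-$ and $J^+$ of equal length, with $J^-$ to the
left. An unordered uniform sample of size $n$ can be generated as follows.
\begin{itemize}
\item Draw the number $N_J$ of points in each $J^-\cup J^+$, together with the points
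lying outside all these sets.
\item For each $J$, draw $N_J$ independent uniform points in $J^-$, and an independent
binomial$(N_J,1/2)$ variable $Z_J$.
\item Keep the first $Z_J$ of these points, and translate the others to $J^+$.
\end{itemize}
Using a conditionally independent copy $Z_J'$ in place of each $Z_J$ produces a second
uniform sample. The two samples have equally many points in each $J$, and they agree
outside these intervals. If $Z_J\ge Z_J'$, every order statistic of the first sample
lying in $J$ is at most the corresponding one of the second. The reverse holds if
$Z_J\le Z_J'$.

Carry this out independently for the $d$ coordinates. For $S\subset\{1,\dots,d\}$, let
$u_i^S$ be the vector of $i$th order statistics that uses the second sample in the
coordinates in $S$ and the first sample elsewhere. Write $u_i=u_i^\emptyset$ and
$v_i=u_i^{\{1,\dots,d\}}$. By \eqref{lin}, however the intervals are chosen for each
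$n$,
\begin{equation}\label{diff}
\frac1{\sqrt n}\sum_{i=1}^n\bigl(\tilde\psi(u_i^S)-\tilde\psi(u_i)\bigr)=o_P(1)
\qquad\text{for every }S.
\end{equation}
Subtracting the $d$ singleton cases from the case of the full set gives
$n^{-1/2}\sum_i\Delta(u_i,v_i)=o_P(1)$.

\emph{Proof of (D1).} Let $n=\lfloor1/t\rfloor$. Use the single interval
$J=(0,(m+1)t]$, with $J^-=(0,t]$ and $J^+=(mt,(m+1)t]$. With probability bounded away
from zero, every coordinate has exactly one point in $J$ and has $N_J=Z_J=1$, $Z_J'=0$.
In that case $u_i=v_i$ for $i\ge2$, and $\Delta(u_1,v_1)\ge\Delta(t,mt)$ by Lemma
\ref{lemsort}. Hence $\Delta(t,mt)=o(t^{-1/2})$.

\emph{Proof of (D3).} Let $n=\lfloor\delta^{-2}\rfloor$. By \eqref{edge}, we can choose
$M=M(\delta)\to\infty$ so slowly that the sum of $\tau_k(\delta)$ over $k\ge1$ with
$2^{-k}<M\delta^2$ tends to zero. It remains to consider those $k\ge1$ with
$2^{-k}\ge M\delta^2$, and we may restrict them to one residue class modulo $5$. For
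such $k$, write $p=2^{-k}$ and use
\[
J_k=(p/8,13p/8],\qquad J_k^-=(p/8,p/4],\qquad J_k^+=(3p/2,13p/8].
\]
For $t\in D_k$, the interval $I_\delta(t)$ lies between $J_k^-$ and $J_k^+$.

Let $\mathcal I_k$ be the set of $i$ for which some coordinate of $u_i$ lies in $J_k$.
Let $\Omega$ be the event that these sets are disjoint. A common index would give two
coordinates of some $u_i$, both above $M\delta^2/8$, with ratio at least $2$. So
$P(\Omega)\to1$ by Lemma \ref{lemos}(ii) and (iii). The sets $\mathcal I_k$ do not
depend on the variables $Z_J,Z_J'$. Define
\[
W_k^S=\frac{\ind_\Omega}{\sqrt n}\sum_{i\in\mathcal I_k}
\bigl(\tilde\psi(u_i^S)-\tilde\psi(u_i)\bigr).
\]
By \eqref{diff}, $\sum_kW_k^S=o_P(1)$. Exchange $Z_{J_k}$ and $Z'_{J_k}$ in all the
coordinates in $S$. This preserves the joint law, changes the sign of $W_k^S$, and
leaves $W_{k'}^S$ unchanged for $k'\ne k$. Thus $(W_k^S)_k$ has the law of
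$(\varepsilon_kW_k^S)_k$, with independent symmetric signs $\varepsilon_k$. For real
numbers $x_k$, the Paley--Zygmund inequality gives
$P((\sum\varepsilon_kx_k)^2\ge\frac12\sum x_k^2)\ge\frac1{12}$. Therefore
$\sum_k(W_k^S)^2=o_P(1)$ for every $S$. Combining the full set with the singletons as
before, we get
\begin{equation}\label{sq}
\sum_k\Gamma_k^2=o_P(1),\qquad\text{where }
\Gamma_k=\frac{\ind_\Omega}{\sqrt n}\sum_{i\in\mathcal I_k}\Delta(u_i,v_i).
\end{equation}

For $t\in D_k$, let $i=\lceil nt\rceil$, $[x,y]=I_\delta(t)$ and
$E_t=\{u_i\le x\one,\ v_i\ge y\one\}$. On $E_t\cap\Omega$ we have $i\in\mathcal I_k$,
and $Z_{J_k}>Z'_{J_k}$ in every coordinate. Hence $u_{i'}\le v_{i'}$ for all
$i'\in\mathcal I_k$. Lemma \ref{lemsort} and \eqref{comp} now give
\begin{equation}\label{low}
|\Gamma_k|\ge\ind_\Omega\sqrt n\int_{D_k}\omega_\delta(t)\ind_{E_t}\dd t .
\end{equation}

We claim that $P(E_t)\ge c$ for small $\delta$, uniformly in $k$ and $t$. By
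independence it suffices to consider one coordinate. Drop the subscript $J_k$. For
$z\in\{x,y\}$, let $L(z)$ be $N/2$ plus the number of points of the first sample in
$(0,z]\setminus J_k^-$. It is distributed as a sum of $n$ i.i.d.\ variables in $[0,1]$
with mean $z$, and it does not depend on $Z$ or $Z'$. The first sample has
$L(x)+Z-N/2$ points in $(0,x]$, and the second has $L(y)+Z'-N/2$ points in $(0,y]$.
Since $np\to\infty$ uniformly, Chebyshev's inequality shows that, with probability at
least $1/2$,
\[
N\ge np/8\qquad\text{and}\qquad|L(x)-i|+|L(y)-i|\le C\sqrt{np}.
\]
Given such values, the de Moivre--Laplace theorem bounds from below the probability
that $Z-N/2>C\sqrt{np}$ and $Z'-N/2<-C\sqrt{np}$. The first count is then at least $i$
and the second is less than $i$. This proves the claim.

By \eqref{low}, \eqref{first} and $P(\Omega)\to1$, we have
$P(|\Gamma_k|\ge c\tau_k(\delta))\ge c$, uniformly in $k$. A second application of
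\eqref{first}, with counting measure, shows that
$\sum_k\Gamma_k^2\ge c\sum_k\tau_k(\delta)^2$ with probability bounded away from zero.
By \eqref{sq}, $\sum_k\tau_k(\delta)^2\to0$.
\end{proof}

\section{Examples and counterexamples}\label{sec5}

We first verify the conditions in several situations, and then show that they cannot be
omitted. For $k\ge1$, let $D_k^*=[2^{-k-2},3\cdot2^{-k-1}]$ and $D_{-k}^*=1-D_k^*$. If
$t\in D_k$ and $4\delta^2\le t\le1-4\delta^2$, then $I_\delta(t)\subset D_k^*$. Since
$\tau_k(\delta)=0$ when $2^{-|k|}<4\delta^2$, condition (D2) holds whenever, for small
$\delta$,
\begin{equation}\label{easy}
\tau_k(\delta)\le C\delta\,2^{|k|/2}\epsilon_k,\qquad
\text{where }\epsilon_k\text{ is bounded and tends to $0$ as }|k|\to\infty.
\end{equation}

\begin{enumerate}
\item[(1)] \emph{The conditions of \cite{BBCM}.} Let $\psi_j(x)$ and $\psi_{jl}(x)$ be
the first and second partial derivatives of $\psi$ at $x\one$, and let
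$\kappa=1+\sum_{j,l}|\psi_{jl}|$. Condition (C3) of \cite{BBCM} includes
$\int_0^1s^3(\kappa+\sum_j\psi_j^2)<\infty$. Condition (C4) there implies the
following. For each $m$, on every sufficiently short interval $I=[x_0,x_1]$ on which
$s^2$ varies by a factor at most $m$,
\begin{equation}\label{taylor}
\Bigl|\psi(u)-\gamma(x)-\sum_j(u_j-x)\psi_j(x)\Bigr|\le C_m|I|^2\kappa(x),
\qquad x\in I,\ u\in I^d.
\end{equation}
We need nothing else. By \eqref{taylor}, $\gamma$ is everywhere differentiable, with
locally integrable derivative $\sum_j\psi_j$. So there are primitives $h_j$ of $\psi_j$
with $\sum_jh_j=\gamma$.

Apply \eqref{taylor} at $u=x_0\one$ and at $u=x_0\one+|I|e_j$, and subtract. This gives
$|\psi_j(x)-\beta_j|\le C|I|\kappa(x)$ on $I$, for a constant $\beta_j$ depending on
$I$. Choose $x\in I$ with $|I|\kappa(x)\le\int_I\kappa$. Then, for $u_j\in I$,
\[
|h_j(u_j)-h_j(x)-(u_j-x)\psi_j(x)|\le\int_I|\psi_j(t)-\psi_j(x)|\dd t
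\le C|I|\int_I\kappa .
\]
Together with \eqref{taylor}, this yields $\omega(I)\le C|I|\int_I\kappa$. Hence
$\omega(t,mt)\le Ct^{-1/2}\int_t^{mt}s^3\kappa$, and similarly near $1$, which gives
(D1). By Fubini's theorem, $\tau_k(\delta)\le C\delta\int_{D_k^*}s^2\kappa$. This is
\eqref{easy} with $\epsilon_k=\int_{D_k^*}s^3\kappa$.

Finally, the Cauchy--Schwarz inequality gives $|h_j(t)-h_j(1/2)|^2\le C/s(t)$, so $h_j$
is square integrable. Theorem \ref{th1} therefore applies, with $EH(U)=\bar\gamma$. By
Hoeffding's covariance identity, $\Var H(U)$ is the variance given in \cite{BBCM}.

\item[(2)] \emph{Smooth functions.} Let $\psi$ be $C^2$ and
$h_j'(t)=\partial_j\psi(t\one)$. Then
$\partial_jr(u)=\partial_j\psi(u)-\partial_j\psi(u_j\one)$, so
$\omega(I)\le C|I|^2\max_{j\ne l}\sup_{I^d}|\partial_j\partial_l\psi|$. Suppose that,
for each $m$, these mixed derivatives are $o(t^{-5/2})$ uniformly on $[t,mt]^d$ and on
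$[1-mt,1-t]^d$. Then (D1) and \eqref{easy} hold, and finite variance is the only
remaining requirement.

For instance, take uniform marginals and
$\psi(x,y)=\{\frac{x+y}2(1-\frac{x+y}2)\}^{-\alpha}$ with $\alpha>0$. The conditions of
\cite{BBCM} fail for $\alpha\ge1/4$, as noted there. Our condition holds for
$\alpha<1/2$, and $h_1=h_2=\gamma/2$ is then square integrable. Moreover, $\psi$ is
supermodular and these $h_j$ are potentials. For a nondegenerate copula, the central
limit theorem therefore holds precisely when $\alpha<1/2$.

\item[(3)] \emph{Lost association.} Let $\phi(x,y)=xy$, $A=F_1^{-1}$ and $B=F_2^{-1}$.
Then
\[
\Delta(x,y)=\bigl(A(y)-A(x)\bigr)\bigl(B(y)-B(x)\bigr).
\]
A common jump of $A$ and $B$ violates (D2). Suppose there is none. For any supermodular
$\psi$ with $d=2$, potentials satisfy
\begin{equation}\label{incr}
\psi(y,x)-\psi(x,x)\le h_1(y)-h_1(x)\le\psi(y,y)-\psi(x,y).
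\end{equation}
Here this forces $\mathrm dh_1=B\dd A$, and likewise $\mathrm dh_2=A\dd B$. Theorem
\ref{th2} thus gives an explicit necessary and sufficient condition, in terms of the
increments of $A$ and $B$, for asymptotic normality of the statistic that motivated
\cite{BBCM}.

\item[(4)] \emph{Proof of Corollary \ref{cor}(a).} Keep the notation $A,B$. Let
$\lambda_k$ be the supremum of $|A|^p+|B|^p$ on $[2^{-k},1-2^{-k}]$. For $t\in\{2^{-k},
1-2^{-k}\}$ we have $P(|X_1^{(1)}|\ge|A(t)|)\ge2^{-k}$, and similarly for $B$. Hence
\eqref{L21} implies $\sum_k2^{-k/2}\lambda_k<\infty$. On the interval
$[2^{-k},1-2^{-k}]$, both $\Delta$ and, by \eqref{incr}, the increments of the
potentials are at most $C\lambda_k$. This gives (D1) and the square integrability of
$h_1$ and $h_2$.

As a function of intervals, $\Delta$ is nonnegative and superadditive. Let
$\epsilon=\delta2^{-|k|/2}$. For each $t$, the intervals
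$[t+(2l-1)\epsilon,t+(2l+1)\epsilon]\cap D_k^*$, $l\in\mathbb Z$, do not overlap.
Summing $\Delta$ over them and integrating over $0\le t\le2\epsilon$, we get
\begin{equation}\label{dom}
\tau_k(\delta)\le2\cdot2^{-|k|/2}\Delta(D_k^*)\le C2^{-|k|/2}\lambda_{|k|+2}.
\end{equation}
By dominated convergence, (D2) follows once $\tau_k(\delta)\to0$ for each fixed $k$.

Let $\alpha$ and $\beta$ be the increments of $A$ and $B$ over an interval
$I\subset D_k^*$. Let $w$ be the modulus of continuity of the derivative of $|z|^p$ on
a sufficiently large compact interval. Writing $\Delta(I)$ as an integral of that
derivative gives $\Delta(I)\le\alpha w(\beta)$ and $\Delta(I)\le\beta w(\alpha)$. Thus
$\Delta(I)\le(\alpha+\beta)w(\alpha\wedge\beta)$. Since there is no common
discontinuity, compactness shows that $\alpha\wedge\beta\to0$ uniformly as $|I|\to0$.
The argument for \eqref{dom} also applies to $\alpha+\beta$. Hence
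$\tau_k(\delta)\to0$, and Theorem \ref{th1} completes the proof.

If \eqref{L21} is weakened to moments of order $2p$, we still have
$\sum_k2^{-k}\lambda_k^2<\infty$. The same estimates then give (D1), (D3) and square
integrable potentials. For independent coordinates, Theorem \ref{th3}(a) gives
asymptotic normality after suitable centering, in agreement with \cite{dBGL}.
\end{enumerate}

\begin{example}\label{ex1}
We prove Corollary \ref{cor}(b). Let $q(t)=\inf\{x:P(\xi>x)\le t\}$, $q_k=q(2^{-k})$
and $\theta_k=q_k-q_{k-1}$ for $k\ge2$. The failure of \eqref{L21} means that
$\sum_k2^{-k/2}q_k^p=\infty$. We have
\[
2^{-k/(2p)}(q_k-q_1)=\sum_{l=2}^k2^{-(k-l)/(2p)}\,2^{-l/(2p)}\theta_l ,
\]
so Young's inequality in $\ell^p$ gives $\sum_k2^{-k/2}\theta_k^p=\infty$. Choose
$2=k_1<k_2<\cdots$ such that the terms with $k_m\le k<k_{m+1}$ add up to at least $m$.
Let $\delta_m=2^{-k_{m+1}}$. For $k_m\le k<k_{m+1}$, take a smooth nonincreasing
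function $\chi_k$ equal to $1$ on $(0,2^{-k}-\delta_m^2]$ and to $0$ on $[2^{-k},1)$.
Let $X$ have quantile function
\[
A(t)=t-\sum_{k\ge2}\theta_k\chi_k(t).
\]
This function is smooth, $A'\ge1$ and $|A|\le q+1$. So $X$ has a smooth positive
density on $(-\infty,1)$, and $|X|$ is stochastically at most $\xi+1$.

With $B=A+1$ and $\alpha=A(y)-A(x)$, we have
$\Delta(x,y)=|1+\alpha|^p+|1-\alpha|^p-2\ge\alpha^p-1$. Let $k_m\le k<k_{m+1}$ and
$0<2^{-k}-t<\delta_m2^{-k/2}/4$. Then $t\in D_k$, $t\ge4\delta_m^2$, and
$I_{\delta_m}(t)$ contains $[2^{-k}-\delta_m^2,2^{-k}]$. By \eqref{comp},
\[
\sum_k\tau_k(\delta_m)\ge\frac18\sum_{k_m\le k<k_{m+1}}2^{-k/2}(\theta_k^p-1)
\ge\frac{m-2}8 .
\]
Thus (D2$'$) fails, and Theorem \ref{th2}(b) gives the assertion.

If $P(\xi^p>x)=(x\log x)^{-2}$ for large $x$, then $X$ has a finite moment of order
$2p$. For independent coordinates, item (4) shows that only the centering is at fault.
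The construction with $p=2$ also applies to $\phi(x,y)=xy$ with $B=A$. Here
$\Delta=\alpha^2$ and $H(U)=\frac12\{A(U^{(1)})^2+A(U^{(2)})^2\}$ has finite variance,
yet $\sqrt n(T_n-\bar\gamma)$ is not tight. Smoothness of $\psi$ and finiteness of
$\sigma^2$ therefore do not imply the central limit theorem.
\end{example}

\begin{example}\label{ex2}
This example concerns the hypotheses of Theorem \ref{th2}. If all coordinates of $U$
are equal, then $T_n$ is an average of i.i.d.\ copies of $\gamma(U^{(1)})$. The last
function in Example \ref{ex1} then satisfies the central limit theorem, although (D2)
fails. So some nondegeneracy is needed.

Next let $\psi(x,y)=1$ if $x-y$ is a nonzero rational, and $\psi(x,y)=0$ otherwise. For
independent coordinates, $T_n=0$ a.s. However, $\Delta(x,y)=-2$ whenever $y-x$ is a
positive rational. Hence $\omega\ge1$ on every interval of positive length, for any
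choice of $h_1,h_2$. So the converse fails for general measurable $\psi$.
\end{example}

\end{document}
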